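\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{E}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Near Optimal Jointly Private Packing via Coin Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang and Zhu (SODA '18) that packing problems with $n$ agents and $m$ resources can be solved under $(\epsilon,\delta)$-joint differential privacy, with exact feasibility and additive loss $\alpha n$, once every supply is at least $\tilde O(\sqrt m/\alpha\epsilon)$.
Our algorithm treats the objective as one more constraint. In each round it flips one biased coin per constraint and multiplies the weight of that constraint by $1\pm\eta$.
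The coins are private without further noise, and one application of Markov's inequality gives optimality and feasibility together.
The resulting supply requirement has fewer logarithmic factors than the original one and does not depend on $n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When scarce resources are divided according to reported preferences, the outcome can reveal what was reported.
Differential privacy, due to Dwork et al.~\cite{DMNS06}, limits such leakage, but it is too strict for allocation problems, where what an agent receives has to depend on what she wants~\cite{HHRRW14}.
Joint differential privacy, due to Kearns et al.~\cite{KPRU14}, asks only that her data have little influence on what everybody else receives.

The basic problem in this model is packing: $n$ agents have private values for private bundles of $m$ resources, and we want to maximize the total value without exceeding any supply.
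Hsu et al.~\cite{HHRW16} solved it approximately by noisy gradient descent on the dual.
Huang and Zhu~\cite{HZ18} then proved that a supply of $\tilde O(\sqrt m/\alpha\epsilon)$ per resource suffices for a feasible solution within $\alpha n$ of the optimum, and that this is tight up to logarithmic factors.

Their algorithm runs multiplicative weights on the Lagrangian dual, with a dummy resource and a fixed total price.
It adds Laplace noise to each subgradient and truncates the result.
The analysis combines a regret bound based on KL divergence, a concentration lemma for the noise, another for the truncation error, and separate arguments for optimality and feasibility.

\medskip
\textbf{Our contributions.}
We prove their main theorem, Theorem~1.1 of \cite{HZ18}, without any of these steps.

\begin{theorem}
\label{thm:main}
Let $\epsilon>0$ and $\alpha,\beta,\delta\in(0,1)$, and put
\[
L=\ln\frac{2(m+1)}{\beta}~,\qquad
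\Delta=\frac{50}{\epsilon}\sqrt{(m+1)\,L\,\big(\epsilon+\ln(1/\delta)\big)}~.
\]
For packing problems in which every supply is at least $2\Delta/\alpha$, there is a polynomial time $(\epsilon,\delta)$-jointly differentially private algorithm that, with probability at least $1-\beta$, outputs a feasible solution of value at least $\OPT-\alpha n$.
\end{theorem}

For $\epsilon=O(\ln(1/\delta))$, the usual range and the one in which the composition step of \cite{HZ18} applies, the required supply is
\[
O\left(\frac{\sqrt{m\ln(2m/\beta)\ln(1/\delta)}}{\alpha\epsilon}\right)~.
\]
The bound in \cite{HZ18} has $\ln(m+1)\ln(6/\beta)$ in place of $\ln(2m/\beta)$, and an additional factor $\ln(\epsilon^2n^2/m)$.
As in that paper, solutions are fractional and each agent may list any number of bundles.

The proof rests on two observations.
The first is that one agent changes $\OPT$ by at most $1$.
The requirement ``value at least $\OPT$'' is therefore about as insensitive as a supply constraint, and the algorithm may use it without ever releasing $\OPT$.
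What remains is a feasible system of $m+1$ inequalities, all of which we treat alike.

The second is that a single coin flip is a good enough report of how much an inequality is violated.
Violations lie in $[-n,n]$, so one agent moves the bias of the coin by $O(1/n)$.
Up to logarithms, $T$ rounds then cost $\sqrt{mT}/n$ in privacy and leave an error of $n/\sqrt T$, and the product of these is $\sqrt m$.
A coin is bounded, so there is nothing to truncate.
The update is linear in the coin, so the expected total weight never increases, with no error term.

The only outside results we use are the composition theorem and the billboard lemma, both of which \cite{HZ18} also uses.
Table~\ref{tab:compare} compares the proofs.
Our algorithm has one cost that theirs does not: it solves the packing program once, internally, to learn $\OPT$.
We do not revisit the lower bound or the online algorithm of \cite{HZ18}.

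\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
 & Dual MWU \cite{HZ18} & This paper (\S\ref{sec:algorithm})\\
\hline
Feedback per constraint & Laplace noise, then truncation & one coin flip\\
\hline
Weights & normalized, with a dummy resource & unnormalized\\
\hline
Progress bound & KL regret analysis & a linear identity\\
\hline
Tail bounds & two tailored concentration lemmas & Markov's inequality, once\\
\hline
Optimality and feasibility & two arguments & one inequality\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{tab:compare}
\end{table}

\medskip
\textbf{Other related work.}
Coordinating best responses through private prices and averaging over the rounds is the framework of \cite{HHRW16,HZ18}, and we keep it.
Huang and Zhu~\cite{HZ19} later reached the same supply bound in time linear in $n$, which our algorithm does not do. They add adaptive step sizes and noise scales to the Lagrangian analysis.
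Chen and Chua~\cite{CC24} apply noisy mirror descent to the dual of convex allocation problems.
They already obtain errors of order $\sqrt{m\ln(1/\delta)}/\epsilon$ in the objective and in each constraint, with guarantees in expectation, whereas Theorem~\ref{thm:main} holds with high probability.
Yang et al.~\cite{YZMR26} study the online problem, also with additive noise.

Our individual tools are classical.
Turning the objective into a constraint and repeatedly satisfying a weighted sum of the constraints is the method of Plotkin, Shmoys and Tardos~\cite{PST95}; see also \cite{You95,AHK12}.
Private solvers in other models use this reduction with $\OPT$ assumed known or found by search~\cite{HRRU14,ENNV26}, and Dinitz et al.~\cite{DKLV23} run this method with additive noise for densest subgraph.
Random weight updates analyzed through an expected potential appear in the work of Grigoriadis and Khachiyan~\cite{GK95} and of Koufogiannakis and Young~\cite{KY14}, where their purpose is speed.
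Reporting a bounded number by one biased bit is a form of randomized response~\cite{War65,DJW13}.
The auxiliary weights in Lemma~\ref{lem:key} are a version of the exponential supermartingale behind Azuma's inequality~\cite{Azu67}.
What we add is the combination of these tools, in which the randomness of the update itself supplies the privacy.

\section{Preliminaries}

\subsection{Packing problem and its feasibility form}

There are $n$ agents and $m\ge1$ resources, and resource $j\in[m]$ has a public supply $b_j$.
The private data $D_i$ of agent $i\in[n]$ is a list of $\ell_i$ bundles.
Bundle $k$ has value $\pi_{ik}\in[0,1]$ and uses $a_{ijk}\in[0,1]$ units of resource $j$.
Her allocation is a point of $X_i=\{x_i\in[0,1]^{\ell_i}:\sum_k x_{ik}\le1\}$.
For $x\in X=X_1\times\dots\times X_n$, the value and the consumption of resource $j$ are
\[
v(x)=\sum_{i,k}\pi_{ik}x_{ik}~,\qquad c_j(x)=\sum_{i,k}a_{ijk}x_{ik}~.
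\]
Each agent contributes a number in $[0,1]$ to each of these sums.
We call $x\in X$ \emph{feasible} if $c_j(x)\le b_j$ for all $j\in[m]$, and write $\OPT$ for the largest value of a feasible $x$.

Define $m+1$ affine functions, the \emph{violations}, by
\[
g_0(x)=\OPT-v(x)~,\qquad g_j(x)=c_j(x)-b_j\quad(j\in[m])~.
\]
An optimal solution $x^*$ satisfies $g_j(x^*)\le0$ for all $0\le j\le m$.

Given positive weights $w=(w_0,\dots,w_m)$, the \emph{best response} of agent $i$ is to take all of a bundle $k$ that maximizes
\[
w_0\pi_{ik}-\sum_{j=1}^m w_ja_{ijk}~,
\]
or nothing if the maximum is negative. Ties go to the smallest $k$.
Her response depends only on $w$ and $D_i$.

\begin{lemma}
\label{lem:best}
If $x$ consists of the agents' best responses to $w$, then $\sum_{j=0}^m w_jg_j(x)\le0$.
\end{lemma}

\begin{proof}
For $y\in X$, the sum $\sum_{j=0}^m w_jg_j(y)$ equals a constant minus $\sum_{i,k}y_{ik}\big(w_0\pi_{ik}-\sum_{j=1}^m w_ja_{ijk}\big)$.
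So $y=x$ minimizes it over $X$, and at $y=x^*$ it is at most $0$.
\end{proof}

\subsection{Joint differential privacy}

Datasets $D=(D_1,\dots,D_n)$ and $D'$ are \emph{$i$-neighbors} if they agree except possibly at agent $i$.

\begin{definition}[\cite{DMNS06,KPRU14}]
A mechanism $\mathcal M$ is \emph{$(\epsilon,\delta)$-differentially private} if
\[
\Pr[\mathcal M(D)\in S]\le e^{\epsilon}\Pr[\mathcal M(D')\in S]+\delta
\]
for all $i$, all $i$-neighbors $D,D'$ and all events $S$.
A mechanism with one output per agent is \emph{$(\epsilon,\delta)$-jointly differentially private} if this holds whenever $S$ depends only on the outputs of the agents other than $i$.
\end{definition}

\begin{lemma}[Composition theorem~\cite{DMNS06,DRV10}]
\label{lem:composition}
Let $\mathcal M$ output $y_1,\dots,y_K$ in turn.
Suppose that for every $r$ and every fixed value of $y_1,\dots,y_{r-1}$, the step that draws $y_r$ is $(\epsilon_0,0)$-differentially private.
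Then $\mathcal M$ is $(K\epsilon_0,0)$-differentially private.
For every $\delta\in(0,1)$ it is also $(\epsilon',\delta)$-differentially private, where
\[
\epsilon'=\epsilon_0\sqrt{2K\ln(1/\delta)}+K\epsilon_0(e^{\epsilon_0}-1)~.
\]
\end{lemma}

\begin{lemma}[Billboard lemma~\cite{HHRRW14}]
\label{lem:billboard}
If $\mathcal M$ is $(\epsilon,\delta)$-differentially private and the output of each agent $i$ is a function of $D_i$ and $\mathcal M(D)$, then these outputs are $(\epsilon,\delta)$-jointly differentially private.
\end{lemma}

\section{Private coin-flip multiplicative weight algorithm}
\label{sec:algorithm}

If every supply is at least $n$, we give each agent her most valuable bundle. This is feasible, optimal and jointly private.
Otherwise $n>\min_j b_j\ge2\Delta/\alpha$, and we replace each $b_j$ by $\min\{b_j,n\}$, which leaves the feasible set unchanged.
These steps use only public information to decide what to do, so we may assume
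\begin{equation}
\label{eq:range}
2\Delta/\alpha\le b_j\le n\qquad\text{for all }j\in[m]~.
\end{equation}
In particular $\Delta<n$, and $|g_j(x)|\le n$ for all $x\in X$ and $0\le j\le m$.

The algorithm is given as Algorithm~\ref{alg:main}.
A coin is more likely to raise a weight when the corresponding constraint is violated, and more likely to lower it when there is slack.
The running time is that of one linear program and $T$ rounds of best responses, where $T$ is bounded in \eqref{eq:count} below.

\begin{algorithm}[ht]
\caption{Private Coin-Flip Multiplicative Weights}
\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{parameters:} step size $\eta=\Delta/(8n)<1/8$; number of rounds $T=\lceil L/\eta^2\rceil$.
\STATE Compute $\OPT$, and set $w^0_j=1$ for $0\le j\le m$.
\FOR{$t=1,\dots,T$}
\STATE Let $x^t$ consist of the agents' best responses to $w^{t-1}$.
\FOR{$j=0,\dots,m$}
\STATE Let $\mu^t_j=g_j(x^t)/(2n)\in[-\frac12,\frac12]$.
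\STATE Flip a fresh coin $s^t_j\in\{-1,+1\}$ with mean $\mu^t_j$, and set $w^t_j=w^{t-1}_j(1+\eta s^t_j)$.
\ENDFOR
\ENDFOR
\STATE \textbf{output:} $(1-\frac\alpha2)\bar x$, where $\bar x=\frac1T\sum_{t=1}^T x^t$. Each agent sees only her own part.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main} (privacy)}

The output of agent $i$ is determined by $D_i$ and the coins.
By Lemma~\ref{lem:billboard}, it is enough to prove the following.

\begin{lemma}
\label{lem:privacy}
The sequence of all coins $s^t_j$ is $(\epsilon,\delta)$-differentially private.
\end{lemma}

\begin{proof}
Let $D,D'$ be $i$-neighbors.
Their optima differ by at most $1$, because setting $x_i=0$ in an optimal solution for either one gives a feasible solution for the other and loses at most $1$.

Fix the outcomes of all coins before $s^t_j$.
This fixes $w^{t-1}$, so every agent other than $i$ makes the same response under $D$ and $D'$.
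Hence $g_j(x^t)$ changes by at most $2$: at most $1$ from the contribution of agent $i$, and for $j=0$ at most $1$ more from $\OPT$.
The probabilities $\frac12\pm\frac{g_j(x^t)}{4n}$ of the two outcomes are at least $\frac14$ and change by at most $\frac1{2n}$.
So each coin is $(\epsilon_0,0)$-differentially private with $\epsilon_0=\ln(1+\frac2n)\le\frac2n$.

Since $L/\eta^2\ge1$, we have $T\le2L/\eta^2=128Ln^2/\Delta^2$.
The number of coins is therefore
\begin{equation}
\label{eq:count}
K=(m+1)T\le\frac{128(m+1)Ln^2}{\Delta^2}\le\frac{\epsilon^2n^2}{16\big(\epsilon+\ln(1/\delta)\big)}~.
\end{equation}
Lemma~\ref{lem:composition} gives
$\epsilon'\le\frac2n\sqrt{2K\ln(1/\delta)}+\frac{4K}{n^2}\le\frac{\epsilon}{\sqrt2}+\frac\epsilon4<\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (approximation)}

\subsubsection{Key lemma}

\begin{lemma}
\label{lem:key}
With probability at least $1-\beta$, we have $g_j(\bar x)\le\Delta$ for all $0\le j\le m$.
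\end{lemma}

\begin{proof}
We pair each weight with an auxiliary weight that reacts to the coins in the opposite direction, so that the signs cancel in the product. Let
\[
w^t_j=\prod_{r=1}^t(1+\eta s^r_j)~,\qquad
u^t_j=\prod_{r=1}^t(1-\eta s^r_j)\,e^{\eta\mu^r_j}~,\qquad
\Phi^t=\sum_{j=0}^m\big(w^t_j+u^t_j\big)~.
\]
All these numbers are positive.
Write $\E_t$ for expectation conditioned on the coins of rounds $1,\dots,t-1$, which determine $w^{t-1}$, $u^{t-1}$ and $\mu^t$.
By Lemma~\ref{lem:best} and by $1-z\le e^{-z}$, respectively,
\begin{align*}
\E_t\Big[\sum_j w^t_j\Big]&=\sum_j w^{t-1}_j+\frac{\eta}{2n}\sum_j w^{t-1}_jg_j(x^t)\le\sum_j w^{t-1}_j~,\\
\E_t\big[u^t_j\big]&=u^{t-1}_j(1-\eta\mu^t_j)\,e^{\eta\mu^t_j}\le u^{t-1}_j~.
\end{align*}
Thus $\E[\Phi^T]\le\Phi^0=2(m+1)=\beta e^L$.
By Markov's inequality, $\Phi^T\le e^L$ with probability at least $1-\beta$.
On this event, every $j$ satisfies
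\[
e^{2L}\ \ge\ w^T_ju^T_j\ =\ (1-\eta^2)^T\exp\Big(\eta\sum_{t=1}^T\mu^t_j\Big)\ \ge\ \exp\Big(-2\eta^2T+\frac{\eta T}{2n}\,g_j(\bar x)\Big)~.
\]
The last step uses that $g_j$ is affine and that $1-z\ge e^{-2z}$ for $0\le z\le\frac12$.
Taking logarithms and using $L\le\eta^2T$ gives $g_j(\bar x)\le8\eta n=\Delta$.
\end{proof}

\subsubsection{Optimality and feasibility}

Assume the event of Lemma~\ref{lem:key}, and let $y=(1-\frac\alpha2)\bar x\in X$ be the output.
By \eqref{eq:range} we have $\Delta\le\frac\alpha2b_j\le\frac\alpha2n$.
The bounds for $j\in[m]$ give
\[
c_j(y)\le(1-\tfrac\alpha2)(b_j+\Delta)\le(1-\tfrac\alpha2)(1+\tfrac\alpha2)\,b_j\le b_j~.
\]
The bound for $j=0$, together with $\OPT\le n$, gives
\[
v(y)\ge(1-\tfrac\alpha2)(\OPT-\Delta)\ge(1-\tfrac\alpha2)\OPT-\Delta\ge\OPT-\alpha n~.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}[Feasibility on every run]
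Replacing an infeasible output by $0$ alters the output with probability at most $\beta$ on every dataset.
The modified algorithm is always feasible and is $(\epsilon,\delta+(1+e^\epsilon)\beta)$-jointly differentially private.
\end{remark}

\begin{remark}[Pure privacy]
The formula for $\Delta$ was used only in \eqref{eq:count}.
Taking $\Delta=16\sqrt{(m+1)nL/\epsilon}$ instead gives $K\le\epsilon n/2$, and so $K\epsilon_0\le\epsilon$.
By the first part of Lemma~\ref{lem:composition}, the same algorithm is then $(\epsilon,0)$-jointly differentially private, and a supply of $\tilde O(\sqrt{mn/\epsilon}/\alpha)$ suffices.
The pure privacy bound in \cite{HZ18}, attained by an online algorithm, is $\tilde O(m\sqrt n/\alpha\epsilon)$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AHK12}
S.~Arora, E.~Hazan, and S.~Kale.
The multiplicative weights update method: a meta-algorithm and applications.
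\emph{Theory of Computing}, 8(1):121--164, 2012.

\bibitem{Azu67}
K.~Azuma.
Weighted sums of certain dependent random variables.
\emph{Tohoku Mathematical Journal}, 19(3):357--367, 1967.

\bibitem{CC24}
D.~Chen and G.~A. Chua.
Noisy dual mirror descent: a near optimal algorithm for jointly-DP convex resource allocation.
In \emph{NeurIPS}, 2024.

\bibitem{DKLV23}
M.~Dinitz, S.~Kale, S.~Lattanzi, and S.~Vassilvitskii.
Almost tight bounds for differentially private densest subgraph.
arXiv:2308.10316, 2023.

\bibitem{DJW13}
J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright.
Local privacy and statistical minimax rates.
In \emph{FOCS}, 2013.

\bibitem{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, pages 265--284, 2006.

\bibitem{DRV10}
C.~Dwork, G.~N. Rothblum, and S.~Vadhan.
Boosting and differential privacy.
In \emph{FOCS}, pages 51--60, 2010.

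\bibitem{ENNV26}
A.~Ene, H.~L. Nguyen, T.~D. Nguyen, and A.~Vladu.
Solving positive linear programs with differential privacy.
arXiv:2604.26838, 2026.

\bibitem{GK95}
M.~D. Grigoriadis and L.~G. Khachiyan.
A sublinear-time randomized approximation algorithm for matrix games.
\emph{Operations Research Letters}, 18(2):53--58, 1995.

\bibitem{HHRRW14}
J.~Hsu, Z.~Huang, A.~Roth, T.~Roughgarden, and Z.~S. Wu.
Private matchings and allocations.
In \emph{STOC}, pages 21--30, 2014.

\bibitem{HHRW16}
J.~Hsu, Z.~Huang, A.~Roth, and Z.~S. Wu.
Jointly private convex programming.
In \emph{SODA}, pages 580--599, 2016.

\bibitem{HRRU14}
J.~Hsu, A.~Roth, T.~Roughgarden, and J.~Ullman.
Privately solving linear programs.
In \emph{ICALP}, pages 612--624, 2014.

\bibitem{HZ18}
Z.~Huang and X.~Zhu.
Near optimal jointly private packing algorithms via dual multiplicative weight update.
In \emph{SODA}, 2018. arXiv:1905.00812.

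\bibitem{HZ19}
Z.~Huang and X.~Zhu.
Scalable and jointly differentially private packing.
In \emph{ICALP}, 2019. arXiv:1905.00767.

\bibitem{KPRU14}
M.~Kearns, M.~M. Pai, A.~Roth, and J.~Ullman.
Mechanism design in large games: incentives and privacy.
In \emph{ITCS}, pages 403--410, 2014.

\bibitem{KY14}
C.~Koufogiannakis and N.~E. Young.
A nearly linear-time PTAS for explicit fractional packing and covering linear programs.
\emph{Algorithmica}, 2014. arXiv:0801.1987.

\bibitem{PST95}
S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos.
Fast approximation algorithms for fractional packing and covering problems.
\emph{Mathematics of Operations Research}, 20(2):257--301, 1995.

\bibitem{War65}
S.~L. Warner.
Randomized response: a survey technique for eliminating evasive answer bias.
\emph{Journal of the American Statistical Association}, 60(309):63--69, 1965.

\bibitem{YZMR26}
J.~Yang, X.~Zhou, M.~Mushsharat, and S.~Ren.
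Online allocation with differential privacy.
arXiv:2611.17554, 2026.

\bibitem{You95}
N.~E. Young.
Randomized rounding without solving the linear program.
In \emph{SODA}, 1995. arXiv:cs/0205036.

\end{thebibliography}

\end{document}
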